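\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ti}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\rr}{\mathrm{rr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Kos}{\mathrm{Kos}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
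\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Om}{\Omega^{\bullet}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Riemann-Roch for matrix factorizations on complex orbifolds and singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Hirzebruch-Riemann-Roch formula for matrix factorizations of any holomorphic function on any complex orbifold.
It follows from a Grothendieck-Riemann-Roch theorem for all holomorphic maps that are proper on the support.
We then remove smoothness and obtain a Baum-Fulton-MacPherson type theorem for coherent factorizations on complex spaces.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a complex manifold or orbifold and let $w$ be a holomorphic function on $X$.
We do not assume that $X$ is algebraic or K\"ahler, and we put no condition on the critical locus of $w$.
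A matrix factorization for $(X,w)$ is a $\ZZ/2$-graded holomorphic vector bundle $P$ with an odd holomorphic endomorphism whose square is $w$.
For two of them, $\Hom(P,Q)$ denotes the Dolbeault complex of the $\ZZ/2$-graded complex $Q\ot P^\vee$.
A non-algebraic manifold may have few vector bundles, so we work with the larger class of \emph{perfect factorizations},
which are only locally homotopy equivalent to matrix factorizations; see \S~\ref{sub: modules}.
Every coherent factorization defines one.
The support $\Supp P$ is the set of points near which $P$ is not contractible. It lies in the critical locus.

Let $IX$ be the inertia orbifold of $X$; for a manifold $IX=X$.
A perfect factorization $P$ has a Chern character $\ch(P)$ in the hypercohomology of $(\Om_{IX},-dw)$.
It is represented by a smooth form supported over any prescribed neighborhood of $\Supp P$.

\begin{Thm}\label{thm: main}
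Let $P$ and $Q$ be perfect factorizations for $(X,w)$ such that $\Supp P\cap \Supp Q$ is compact.
Then $\Hom(P,Q)$ has finite dimensional cohomology and
\begin{equation}\label{eqn: main}
\chi(P,Q):=\sum_{i\in\ZZ/2}(-1)^i\dim H^i\Hom(P,Q)=\int_{IX}\ch(P^\vee)\wedge\ch(Q)\wedge\Td(X).
\end{equation}
\end{Thm}

The right-hand side is to be read as follows. The two Chern characters are represented as in Definition~\ref{def: ch}, over closed
neighborhoods of the supports that have compact intersection.
On a component of dimension $n$, the symbol $\int$ means $(2\pi i)^{-n}$ times the usual integral.
Let $q:IX\to X$ be the projection and $\sigma$ its canonical automorphism.
For a holomorphic vector bundle $N$ on $X$, write $q^*N=N^{\rm f}\oplus N^{\rm m}$ for the fixed and moving parts of $\sigma$, and put
\[ \Td(N)=\frac{\td(N^{\rm f})}{\det\big(1-\sigma e^{-R}\,\big|\,(N^{\rm m})^\vee\big)},\qquad
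\td(N^{\rm f})=\det\Big(\frac{R}{e^R-1}\,\Big|\,N^{\rm f}\Big), \]
where $R$ is the Chern curvature of the indicated bundle. Then $\Td(X)=\Td(T_X)$.

Theorem~\ref{thm: main} will be deduced from the case $Y=\mathrm{pt}$ of a relative statement.
In it, $\tau$ is the boundary-bulk map, so that $\tau(1_E)=\ch(E)$, and $\int_{If}$ is the pushforward of currents.

\begin{Thm}\label{thm: GRR}
Let $f:X\to Y$ be a holomorphic map of complex orbifolds, $v$ a holomorphic function on $Y$, and $E$ a perfect factorization for $(X,f^*v)$.
Suppose that $f$ is proper on $\Supp E$. Then $\RR f_*E$ is perfect, and every closed endomorphism $\phi$ of $E$ satisfies
\[ \tau(\RR f_*\phi)\wedge\Td(Y)=\int_{If}\tau(\phi)\wedge\Td(X). \]
This holds in the hypercohomology of $(\Om_{IY},-dv)$ with supports in any family of supports $\Psi$ that contains $f(\Supp E)$.
\end{Thm}

Theorem~\ref{thm: GRR} also allows us to drop smoothness. Let $X$ now be any complex space or, more generally, any complex orbispace, possibly singular and non-reduced.
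Let $G(X,w)$ be the Grothendieck group of coherent factorizations, in the locally finite form of \S~\ref{sub: G}.
Let $H^{BM}(IX,w)$ be the homology of the complex of currents dual to the compactly supported forms on $IX$ with differential $\db+dw$.

\begin{Thm}\label{thm: sing}
There is a unique system of homomorphisms
\[ \rr_X:G(X,w)\to H^{BM}(IX,w) \]
that commutes with proper direct images and satisfies $\rr_X(Q)=\ch(Q)\wedge\Td(X)$ for smooth $X$.
For every matrix factorization $P$ with compact support and every coherent factorization $Q$ we have
\begin{equation}\label{eqn: sing} \chi(P,Q)=\langle \rr_X(Q),\ch(P^\vee)\rangle . \end{equation}
\end{Thm}

Theorem~\ref{thm: sing} is weaker than the smooth statements in two respects. It does not treat endomorphisms, and \eqref{eqn: sing} requires $\Supp P$ itself to be compact.

We now compare with earlier work.
Polishchuk and Vaintrob \cite{PV} proved the Hirzebruch-Riemann-Roch formula for an isolated singularity.
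B.~Kim \cite{Kim} proved it for nonsingular varieties with proper critical locus.
Choa, Kim and Sreedhar \cite{CKS} extended it to smooth quotient Deligne-Mumford stacks with proper critical locus.
These two papers also contain Grothendieck-Riemann-Roch theorems for proper morphisms of such models.
Over $\CC$, \eqref{eqn: main} is the Dolbeault form of their formula; their sign $(-1)^{\binom{n+1}{2}}$ comes from the normalization of the trace map.
H.~Kim and T.~Kim \cite{KK} gave a version in periodic cyclic homology, and Shoemaker \cite{Sh1,Sh2} gave topological versions for smooth quasi-projective varieties.
All of these results concern smooth algebraic models.
The Dolbeault category of holomorphic matrix factorizations was introduced by Babalic, Doryn, Lazaroiu and Tavakol \cite{BDLT},
who conjectured a Cardy condition for it when $X$ is Calabi-Yau and the critical locus is compact.
Corollary~\ref{cor: Cardy} is a Cardy formula for that category, without these two hypotheses. We do not examine the other axioms of their field theory.
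For coherent sheaves with no potential, the analytic theorems go back to O'Brian, Toledo and Tong \cite{OTT}, Kawasaki \cite{Kaw} and Levy \cite{Levy}.
For recent versions see \cite{BSW,CS,MTTW}. The model for Theorem~\ref{thm: sing} is \cite{BFM}.

The proofs in \cite{Kim,CKS} use that the dg category of factorizations is smooth and proper.
Already for coherent sheaves on a compact complex manifold, this property forces the manifold to be an algebraic space \cite{TV}.
We use instead a smooth kernel that is homotopic to the identity.
Its spectral projectors give finiteness, and its restriction to the diagonal gives a Riemann-Roch formula with an unknown class in place of $\Td(X)$.
The identity map of $X$ then determines that class.

Several ingredients are adapted from known arguments.
The kernel method is that of Toledo and Tong \cite{TT}; see also \cite{KS}.
The use of the Atiyah class of the diagonal follows \cite{Cal,Mar,KP}.
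Identifying the unknown class by deformation to the normal cone follows Grivaux \cite{Gri} and Kim \cite{Kim}.
Superconnections and spectral truncation are used for coherent sheaves in \cite{Block,BSW}.
The descent to singular spaces is in the spirit of Fulton and Gillet \cite{FG}.

\medskip
\noindent{\em Conventions}:
An orbispace is a separated, second countable, finite dimensional complex analytic Deligne-Mumford stack.
An orbifold is a smooth orbispace, not necessarily effective or connected. Maps need not be representable.
A chart is an \'etale map from a manifold, and sheaves live on charts.
The words closed, compact and proper refer to coarse spaces.
Gradings are by $\ZZ/2$ unless stated otherwise, forms have the parity of their degree, and the Koszul sign rule is in force.
We write $\cA_X$ and $\cD_X$ for the sheaves of smooth forms and of currents of type $(0,*)$, and $\Om_X$ for the algebra of holomorphic forms.
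The symbol $\simeq$ between cocycles means that they are cohomologous.

\section{Perfect factorizations and Chern characters}
In this section and the next, all spaces are orbifolds.

\subsection{Supports}
A \emph{family of supports} $\Phi$ is a collection of closed sets, stable under finite unions and passage to closed subsets, in which every member has a neighborhood belonging to $\Phi$.
Examples are all closed sets, all compact sets, and the closed sets contained in a given open set.
Given $f:X\to Y$ and a family $\Psi$ on $Y$, the closed sets $Z\subset X$ with $f|_Z$ proper and $f(Z)\in\Psi$ form a family, denoted by $\Psi_f$.

\begin{lemma}\label{lem: soft}
Let $C$ be a $\ZZ/2$-graded complex of sheaves whose terms are $C^\infty$-modules.
If $C$ is acyclic, so is $\Gamma_\Phi(C)$.
If $C$ is acyclic outside a member of $\Phi$, then $\Gamma_\Phi(C)\to\Gamma(C)$ is a quasi-isomorphism.
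\end{lemma}
\begin{proof}
Direct image to the coarse space is exact, and that space has finite cohomological dimension.
The terms of $C$ are $\Phi$-soft. If $C$ is acyclic, its sheaves of cycles therefore satisfy $H^j_\Phi(Z^i)\cong H^{j+1}_\Phi(Z^{i-1})$ for $j\ge1$.
So these groups vanish, which proves the first claim.
For the second, cutoff functions identify $\Gamma(C)/\Gamma_\Phi(C)$ with $\varinjlim_{S\in\Phi}\Gamma(X\setminus S,C)$. This is acyclic by the first claim.
\end{proof}

Suppose that a complex has a bounded auxiliary $\ZZ$-grading, and that the component of its differential of highest (or of lowest) degree is exact.
Then the complex is acyclic, by induction on the leading term of a cocycle. We refer to this as the \emph{leading term argument}.
Combined with the Dolbeault lemma, it shows that
\begin{equation}\label{eqn: Dol} C\to\cA\ot_\cO C\to\cD\ot_\cO C \end{equation}
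are quasi-isomorphisms for every $\ZZ/2$-graded complex $C$ of holomorphic vector bundles.

Let $H_\Phi(X,w)$ be the cohomology of $\Gamma_\Phi(\Om_X\ot\cA_X)$ with differential $\db-dw$.
By \eqref{eqn: Dol} and Lemma~\ref{lem: soft} it can also be computed with currents.
Transposing $f^*$ with respect to the normalized integrals gives a pushforward
\[ \int_f:H_{\Psi_f}(X,f^*v)\to H_\Psi(Y,v). \]
It is functorial and satisfies the projection formula.
We use the same letter for a function or a family of supports on $X$ and for its pullback to $IX$.

\subsection{Curved modules}\label{sub: modules}
A \emph{curved module} for $(X,w)$ is a graded sheaf $E$ of $\cA_X$-modules with an odd $\CC$-linear operator $\delta$ such that
\[ \delta(a\xi)=\db a\cdot\xi+(-1)^{|a|}a\,\delta\xi,\qquad \delta^2=w. \]
Tensor products, $\sHom$, duals and pullbacks are taken over $\cA$ and are not derived.
For two curved modules with the same $w$, the sheaf $\sHom(E,F)$ is a complex, with global sections $\Hom(E,F)$.
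We identify a matrix factorization $(P,\delta_P)$ with the curved module $(\cA\ot_\cO P,\db+\delta_P)$.
A \emph{connection} on $E$ is an odd $\CC$-linear map $\nabla:E\to\Omega^1\ot_\cO E$ satisfying the Leibniz rule for $\partial$.

\begin{Def}
A curved module is a \emph{perfect factorization} if it admits a connection and is homotopy equivalent to a matrix factorization on each chart of some cover.
A curved module $N$ is \emph{acyclic} if $\sHom(P,N)$ is acyclic for every matrix factorization $P$ on every chart.
A \emph{weak equivalence} is a closed even morphism with acyclic cone.
A \emph{resolution} of $N$ is a weak equivalence $F\to N$ with $F$ perfect.
\end{Def}

Pullbacks, duals and tensor products of perfect factorizations are perfect.
Let $E$ be perfect. The following facts are local, and so reduce to the case of a matrix factorization.
The map $N\ot E^\vee\to\sHom(E,N)$ is locally a homotopy equivalence.
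The functor $\ot E$ preserves weak equivalences.
The map $E\to\cD\ot E$ is a weak equivalence.
The functor $\sHom(E,-)$ turns weak equivalences into quasi-isomorphisms.

By Lemma~\ref{lem: soft} the last fact also holds for $\Hom(E,-)$.
Thus closed morphisms from $E$ lift along weak equivalences, uniquely up to homotopy. In particular, resolutions are unique up to homotopy equivalence.
The same lemma shows that $E$ is contractible on $X\setminus\Supp E$.
It also shows that $f_*$ preserves weak equivalences, because $\sHom(P,f_*N)=f_*\sHom(f^*P,N)$.

If $f_*E$ has a resolution, we denote it by $\RR f_*E$ and say that $\RR f_*E$ is perfect.
Its support lies in the closure of $f(\Supp E)$. We write $\RR f_*\phi$ for a lift of $f_*\phi$.

\subsection{Resolutions}
\begin{lemma}\label{lem: glue}
A curved module $N$ that has a resolution on each chart of a cover has a resolution.
\end{lemma}
\begin{proof}
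A \emph{cell} is a curved module $j_!P$, where $j:U\to X$ is a chart, $j_!$ is left adjoint to restriction, and $P$ is a matrix factorization on $U$.
Call $F$ \emph{cellular} if it is the union of submodules $0=F_0\subset F_1\subset\cdots$, with inclusions split as graded $\cA$-modules,
such that each $F_{l+1}/F_l$ is a direct sum of cells.
A cellular module has a connection, since as a graded module it is a sum of cells. Its restriction to a chart is cellular.
If $N'$ is acyclic, then $\Hom(j_!P,N')$ is acyclic by Lemma~\ref{lem: soft}.
So $\Hom(F,N')$ is acyclic, being the limit of a surjective tower of acyclic complexes.
Hence a weak equivalence between cellular modules is a homotopy equivalence.

Put $C_0=N$. Let $C_{l+1}$ be the cone of a morphism to $C_l$ from a sum of cells,
with one cell for each germ of a closed even morphism from a matrix factorization to $C_l$.
Every germ of a cocycle in $\sHom(P,C_l)$ becomes a coboundary at the next stage, so $\varinjlim C_l$ is acyclic.
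By construction this limit is the cone of a morphism $F\to N$ with $F$ cellular.
On a small chart there is a weak equivalence $P\to N$ from a matrix factorization.
It lifts to a weak equivalence $P\to F$, which is a homotopy equivalence. Thus $F$ is perfect.
\end{proof}

The next lemma is the curved form of a result of Block \cite{Block}; see also \cite{BSW}.

\begin{lemma}\label{lem: gauge}
A curved module that is locally free of finite rank over $\cA$ is locally isomorphic to a matrix factorization.
\end{lemma}
\begin{proof}
Write $\delta=\db+a$ in a local frame, and suppose that $a$ does not involve $d\bar z_1,\dots,d\bar z_{j-1}$.
The equation $\db a+a^2=w$ shows that $a$ is holomorphic in $z_1,\dots,z_{j-1}$.
Write $a=d\bar z_j\,b+a'$, where $b$ and $a'$ take values in the finite dimensional algebra of matrices over $\bigwedge(d\bar z_l)_{l>j}$.
The equation $\partial g/\partial\bar z_j+bg=0$ has locally a smooth, even, invertible solution with values in this algebra that is holomorphic in $z_1,\dots,z_{j-1}$.
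One obtains it by cutting off $b$ to a small disc in $z_j$ and summing the Neumann series of the Cauchy transform \cite[\S~2.2.2]{DK}.
Then $g^{-1}\delta g-\db$ does not involve $d\bar z_1,\dots,d\bar z_j$.
After the last step $a$ is a holomorphic matrix with $a^2=w$.
\end{proof}

A \emph{finite immersion} $i:Z\to M$ is a proper representable immersion.
Over a small chart of $M$ it is a finite disjoint union of closed embeddings, called its branches.
Diagonals and graphs are finite immersions.
Let $W$ be a holomorphic function on $M$ with $W\circ i=0$.
If a branch is given in coordinates by $z_1=\dots=z_r=0$, write $W=\sum z_jW_j$ and set
\[ \Kos(z_1,\dots,z_r)=\Big(\bigwedge(\theta_1,\dots,\theta_r),\ \sum_j z_j\frac{\partial}{\partial\theta_j}+W_j\theta_j\Big). \]
Its augmentation kills the $\theta_j$ and restricts to the branch.

\begin{lemma}\label{lem: Kos}
The curved module $i_*\cA_Z$ for $(M,W)$ has a resolution $K_i$.
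Locally $K_i$ is homotopy equivalent, compatibly with augmentations, to the sum of the Koszul factorizations of the branches.
The pullback of $K_i$ by a map transverse to $i$ is a resolution for the base change of $i$.
\end{lemma}
\begin{proof}
For a matrix factorization $P$ and a branch $Z'$, the map of holomorphic complexes $\Kos\ot P^\vee\to P^\vee|_{Z'}$ is a quasi-isomorphism.
This is the leading term argument for the degree in $\theta$.
By \eqref{eqn: Dol} the augmentation is a weak equivalence, so Lemma~\ref{lem: glue} applies.
Under a transverse map the $z_j$ remain part of a coordinate system, which gives the last claim.
\end{proof}

\subsection{Chern characters}
Let $E$ be a curved module with a connection. The operator $R=[\delta,\nabla]$ is even and $\cA$-linear.
Extend it $\Om$-linearly to a nilpotent operator on $\Om\ot E$.
Since $[\delta,R]=[w,\nabla]=-dw$, we have $[\delta,e^{-sR}]=s\,dw\,e^{-sR}$.
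Thus
\[ e^{-R}:E\to(\Om\ot E,\ \delta-dw) \]
is a closed morphism.
On a product we also use connections along some of the factors, for which $\Om$, $\partial$ and $dw$ refer to those factors only.

\begin{lemma}\label{lem: nat}
Let $a:E\to E'$ be a closed morphism of curved modules with connections, possibly along some factors only. Then $a\,e^{-R}\simeq e^{-R'}a$.
\end{lemma}
\begin{proof}
The operator $[\nabla,a]$ is $\cA$-linear, and $[\delta,[\nabla,a]]=R'a-aR$. Therefore
\[ a\,e^{-R}-e^{-R'}a=\int_0^1e^{-sR'}(R'a-aR)\,e^{-(1-s)R}\,ds \]
is the coboundary of $\int_0^1e^{-sR'}[\nabla,a]\,e^{-(1-s)R}\,ds$. The integrands are polynomials in $s$.
\end{proof}

Now let $E$ be perfect, with $\Supp E\in\Phi$.
By Lemma~\ref{lem: soft}, the map $\Gamma_\Phi(E\ot E^\vee)\to\Hom(E,E)$ is a quasi-isomorphism.
A \emph{unit} of $E$ is an even cocycle $\iota\in\Gamma_\Phi(E\ot E^\vee)$ whose image is homotopic to $1_E$. Units exist and are unique up to coboundaries.
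Operators act on $E\ot E^\vee$ from the left through $E$ and from the right through $E^\vee$.
Let $\tr:E\ot E^\vee\to\cA$ be the evaluation map, with its Koszul sign.

\begin{Def}\label{def: ch}
For a closed endomorphism $\phi$ of $E$ put
\[ \tau^0(\phi)=[\tr(\phi\,e^{-R}\iota)]\in H_\Phi(X,w),\qquad \tau(\phi)=\tau^0(\sigma\,q^*\phi)\in H_\Phi(IX,w), \]
and $\ch(E)=\tau(1_E)$.
\end{Def}

Let $a:E\to E'$ be a homotopy equivalence with inverse $b$, and suppose that $a\phi\simeq\phi'a$.
Then $a\iota b$ is a unit of $E'$, and Lemma~\ref{lem: nat} gives
\[ \tr(\phi'e^{-R'}a\iota b)=\tr(b\phi'e^{-R'}a\iota)\simeq\tr(\phi\,e^{-R}\iota). \]
So $\tau^0$ and $\tau$ are homotopy invariant and independent of the connection.
They commute with pullbacks and satisfy $\tau(\phi\ot\phi')=\tau(\phi)\wedge\tau(\phi')$.
Both facts hold at the level of forms if one uses the induced connections and units.
For a matrix factorization and the family of all closed sets we can take $\iota=1$, and then $\tau(\phi)=[\str(\sigma\phi\,e^{-R})]$.

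\begin{lemma}\label{lem: P1}
Let $t:\cM\to\PP^1$ be a submersion and $b:\cM\to M$ a holomorphic map.
Let $E$ be perfect for $(\cM,b^*W)$, with support in $\Phi_b$.
Then the pushforwards of $\ch(E|_{t=0})$ and $\ch(E|_{t=\infty})$ agree in $H_\Phi(IM,W)$.
\end{lemma}
\begin{proof}
The differential $dt$ is invariant under the isotropy groups, so $I\cM\to\PP^1$ is also a submersion. Its fibers are the inertia orbifolds of the fibers of $t$.
Let $\beta$ be a form representing $\ch(E)$.
Since $\db(dt/t)=2\pi i([t=0]-[t=\infty])$, the difference of the two pushforwards is the coboundary of the current $\int_{Ib}\frac{dt}{t}\wedge\beta$.
\end{proof}

\section{Proofs of Theorems \ref{thm: main} and \ref{thm: GRR}}

\subsection{Finite immersions}
\begin{Prop}\label{prop: imm}
Let $i:Z\to M$ be a finite immersion with normal bundle $N$, and let $W\circ i=0$. If $i(Z)\in\Phi$, then
\[ \ch(K_i)=\int_{Ii}\Td(N)^{-1}\quad\text{in } H_\Phi(IM,W). \]
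\end{Prop}
\begin{proof}
We first reduce to a closed embedding. Choose a Riemannian metric on $M$.
On a small neighborhood $U$ of the zero section of the normal bundle, the exponential map $j:U\to M$ is a representable local diffeomorphism.
Give $U$ the induced complex structure. Then $i=j\,i_0$, where $i_0$ is a closed holomorphic embedding.

Over a small chart of $M$, the set $i_0(Z)$ lies in finitely many open and closed sheets of $j$, and $K_{i_0}$ is contractible on the rest of the preimage.
Hence $j_!K_{i_0}$, with the induced connection, is a resolution of $i_*\cA_Z$.
A unit of $K_{i_0}$ supported in $\Phi_j$ induces a unit of $j_!K_{i_0}$.
This unit and the operator $R$ are diagonal with respect to the sheets, while $\sigma$ permutes the sheets.
So only the fixed sheets contribute to the trace, and they make up $IU$.
This gives $\ch(K_i)=\int_{Ij}\ch(K_{i_0})$, and we may assume that $i$ is a closed embedding.

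Let $\cM$ be the deformation of $M$ to the normal cone of $Z$ \cite[Chapter 5]{Ful}.
It has a submersion $t$ to $\PP^1$, with fibers $M$ over $0$ and $N$ over $\infty$, and it contains $Z\ti\PP^1$ transversally to the fibers.
The projection $b:\cM\to M$ is the identity on the first fiber. On the second it is $i\pi$, where $\pi:N\to Z$ is the bundle projection.
The function $b^*W$ vanishes on $Z\ti\PP^1$ and on $N$.
Apply Lemma~\ref{lem: P1} to the resolution attached to $Z\ti\PP^1\subset\cM$. By Lemma~\ref{lem: Kos} we get
\[ \ch(K_i)=\int_{Ii}\int_{I\pi}\ch(\Kos_N), \]
where $\Kos_N$ is the Koszul complex of the tautological section of $\pi^*N$, and supports are proper over $Z$.

The orbifold $IN$ is the total space of $L:=N^{\rm f}$ over $IZ$.
On it $\Kos_N$ becomes $\Kos_L\ot\bigwedge(N^{\rm m})^\vee$. Here $\sigma$ is trivial on the first factor and the second factor has zero Koszul differential.
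The second factor contributes the denominator of $\Td(N)$.
It remains to prove that $\int_{I\pi}\tau^0(1_{\Kos_L})=\td(L)^{-1}$.

Let $r$ be the rank of $L$, and let $S$ be the universal quotient bundle on $\PP(L\oplus\cO)\supset L$.
It has a section that vanishes exactly on the zero section of $L$ and whose Koszul complex $\bar K$ restricts to $\Kos_L$ on $L$.
We compute the pushforward of $\tau^0(1_{\bar K})\wedge\td(S)$ to $IZ$ in two ways.
With a unit supported in $L$, it equals $\td(L)\wedge\int_{I\pi}\tau^0(1_{\Kos_L})$.
With the unit $1$, we use that $R$ is the curvature of $\bigwedge S^\vee$ plus an operator that lowers the exterior degree and so does not affect the trace.
Then $\tau^0(1_{\bar K})\wedge\td(S)=c_r(S)$. Its pushforward is the function $\int_{\PP^r}c_r(S)=1$.
\end{proof}

\subsection{A class attached to the diagonal}\label{sub: T}
Let $\eps:K\to\Delta_*\cA_X$ be a resolution for the diagonal $\Delta:X\to X\ti X$, with potential zero.
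Put $H=\Delta^*K$, and write $\eps$ also for the adjoint map $H\to\cA_X$.
Let $\omega$ be the canonical bundle of $X$, and $\omega_2$ its pullback from the second factor.

Sending a form $a$ to the Schwartz kernel of multiplication by $a$ defines a closed even morphism $\mathrm{sk}:\Delta_*\cA_X\to\cD_{X\ti X}\ot\omega_2$.
Explicitly, $\mathrm{sk}(a)$ is the component of the current $\int_\Delta a$ that has no holomorphic differentials in the first variable.
Since $K$ is perfect, there are a closed morphism $c$ and a homotopy $\eta$ with
\begin{equation}\label{eqn: c}
c:K\to\cA_{X\ti X}\ot\omega_2,\qquad \eta:K\to\cD_{X\ti X}\ot\omega_2,\qquad \mathrm{sk}\circ\eps-c=\delta\eta.
\end{equation}

Let $R_2$ be the operator $R$ of a connection on $K$ along the second factor.
The automorphism $(\sigma,1)$ of $\Delta q=(q,q)$ induces an automorphism $\sigma_1$ of $q^*H$.
Define a closed morphism
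\[ J:\ q^*H\xrightarrow{\,e^{-R_2}\,}\Om_{IX}\ot q^*H\xrightarrow{\,\eps\sigma_1^{-1}\,}\Om_{IX}\ot\cA_{IX}. \]
For a form $T$ on $IX$ and a section $h$ of $H$, let $\Theta(T)(h)$ be the part of top holomorphic degree of the current $\int_qT\wedge J(q^*h)$.

\begin{lemma}\label{lem: T}
The chain map $\Theta:q_*(\Om_{IX}\ot\cA_{IX})\to\sHom(H,\cD_X\ot\omega)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
Take a ball $U\subset\CC^n$ with a linear action of a finite group $G$ that uniformizes an open part of $X$.
By Lemmas \ref{lem: Kos} and \ref{lem: nat} we may replace $K$ on $U\ti U$ by $\bigoplus_{g\in G}\Kos(x'-gx)$ with its trivial connection.
This changes $J$ only by a homotopy.
Over $U$, the inertia is $\coprod_gU^g$. On the component $U^g$, the map $\eps\sigma_1^{-1}$ is the augmentation of one summand and kills the others.
That summand is indexed by $g$ or by $g^{-1}$, according to the convention for $\sigma$.
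So $\Theta$ is a direct sum over $g\in G$.

Fix $g$ and choose eigencoordinates with $U^g=\{z_1=\dots=z_r=0\}$.
After rescaling $\theta_1,\dots,\theta_r$, the corresponding summand of $H$ is
\[ \Kos(z_1,\dots,z_r)\ot\bigwedge(\theta_{r+1},\dots,\theta_n). \]
On $U^g$ we have $R_2=\sum_{j>r}dz_j\,\partial/\partial\theta_j$.
Hence $J$ is the augmentation of the first factor, tensored with the isomorphism that sends a monomial in $\theta_{r+1},\dots,\theta_n$ to plus or minus the same monomial in $dz_{r+1},\dots,dz_n$.
The wedge pairing on $\bigwedge(dz_{r+1},\dots,dz_n)$ is perfect. So it suffices to show that
\[ \cA_{U^g}\to\sHom(\Kos(z_1,\dots,z_r),\cD_U),\qquad a\mapsto a\wedge\db\frac1{z_1}\wedge\dots\wedge\db\frac1{z_r}\cdot\eps \]
is a quasi-isomorphism.

By \eqref{eqn: Dol}, the cohomology sheaf of the target is the free $\cO_{U^g}$-module generated by the functional dual to $\theta_1\cdots\theta_r$.
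For $r=1$, the coboundary of the functional $(1\mapsto1/z_1,\ \theta_1\mapsto0)$ is $(1\mapsto\db(1/z_1),\ \theta_1\mapsto-1)$.
Thus the image of $a=1$ is cohomologous to the generator.
Taking exterior products in separate variables gives the same conclusion, up to sign, for every $r$.
\end{proof}

By Lemmas \ref{lem: T} and \ref{lem: soft} there is an even $\db$-closed form $T_X^\circ$ on $IX$ with
\begin{equation}\label{eqn: T} \Theta(T_X^\circ)\simeq\Delta^*c\quad\text{in }\Hom(H,\cD_X\ot\omega). \end{equation}
We fix it once and for all. It does not depend on any potential.

\subsection{Finiteness for a projection}\label{sub: finite}
Let $p:X\ti Y\to Y$ and $p_1,p_2:X\ti X\ti Y\to X\ti Y$ be the projections.
Let $E$ be perfect for $(X\ti Y,p^*v)$, with $\Supp E\in\Psi_p$.
We keep the names $\Delta$, $K$, $c$ and so on for their pullbacks to products with $Y$.
Put $G=p_1^*E\ot p_2^*E^\vee$, which has potential zero.

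By Lemma~\ref{lem: Kos}, $\eps:K\ot G\to\Delta_*(E\ot E^\vee)$ is a quasi-isomorphism.
So there is an even cocycle $u\in\Gamma(K\ot G)$, with support in $\Psi_{pp_2}$, such that $\iota=\eps(u)$ is a unit of $E$.
Define the smooth kernel
\[ k=c(u)\in\Gamma(G\ot\omega_2). \]
On $Y$ consider the sheaves
\[ V=p_*E,\qquad V'=p_!(\omega\ot E^\vee),\qquad B=p_!\,p_{2*}(G\ot\omega_2), \]
where $p_!$ is the direct image with proper supports.

Integration along the fibers of a projection $\pi$ makes sense with coefficients in any $\cA$-module $M$ on the base.
Indeed $\pi_!L\ot M\to\pi_!(L\ot\pi^*M)$ is an isomorphism for every $\cA$-module $L$.
This is because both sides are right exact in $M$ and commute with direct sums, and on a chart $M$ is a cokernel of free modules.

Thus convolution makes $B$ a sheaf of dg algebras without unit, acting on $V$ from the left and on $V'$ from the right.
There is a pairing $V'\ot V\to\cA_Y$, and there is a product $V\ot V'\to B$ that forms kernels of finite rank.
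Restricting to the diagonal, evaluating and integrating defines a chain map $\Tr:B\to\cA_Y$.
On kernels of finite rank, $\Tr$ is given by the pairing, with its Koszul sign.

\begin{lemma}\label{lem: k}
The kernel $k$ acts as the identity on the cohomology sheaves of $B$.
It also acts as the identity on the cohomology of $\sHom(F,V)$ and of $\Hom(F,V)$, for every perfect $F$ on $Y$ or on a chart.
\end{lemma}
\begin{proof}
By \eqref{eqn: c}, $k$ differs from the Schwartz kernel of $\iota$ by the coboundary of the properly supported distribution kernel $\eta(u)$. Also $\iota\simeq1_E$.
Hence $k$ and $1$ become homotopic after composition with $V\to p_*(\cD\ot E)$, which is a weak equivalence.
In the same way they become homotopic after composition with $B\to p_!\,p_{2*}(\cD\ot G\ot\omega_2)$, which is a quasi-isomorphism by Lemma~\ref{lem: soft}.
\end{proof}

\begin{lemma}\label{lem: Riesz}
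Locally on $Y$ there is a closed even idempotent $e\in B$, commuting with $k$, with the following properties.
It is a finite sum $\sum\xi_j\xi_j'$ with $\xi_j\in V$ and $\xi'_j\in V'$.
Moreover $1-k$ acts bijectively on $(1-e)V$ and on $(1-e)B$.
\end{lemma}
\begin{proof}
Replace $Y$ by a ball in a chart, to be shrunk as needed, and let $\Lambda$ be the exterior algebra on the $d\bar y_j$.
The support of $k$ is proper over $Y$. By a partition of unity, $k$ is therefore a finite sum of terms
\[ \zeta_a(x,y)\,s_a(x,x',y)\,\zeta'_a(x',y) \]
pushed forward from products of charts $U_a\ti U'_a\ti Y$.
Here $s_a$ is a smooth function, and $\zeta_a$, $\zeta'_a$ are sections of $E$ and $\omega\ot E^\vee$ of equal parity.
All three have compact support in $x$ and $x'$, uniformly in $y$.

Put $U=\coprod U_a$ and $U'=\coprod U'_a$, and assemble the $\zeta_a$ and the $\zeta'_a$ into sections $\zeta$ and $\zeta'$.
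Let $\mathcal S$ be the space of smooth $\Lambda$-valued functions on $U\ti U'\ti Y$ with uniformly compact support in $U\ti U'$.
For $t\in\mathcal S$, let $\rho(t)\in B$ be the pushforward of $\zeta t\zeta'$. Then $k=\rho(s)$ for some $s\in\mathcal S$.
Regard elements of $\mathcal S$ as integral operators $L^2(U')\ot\Lambda\to L^2(U)\ot\Lambda$. Then
\[ \rho(t)\rho(t')=\rho(t\,m\,t'). \]
The operator $m$ multiplies a function on $U$ by $\zeta$, pushes it to $X$, restricts it to $U'$, contracts with $\zeta'$, and takes the coefficient of the volume form.
So $m$ is a finite sum of changes of charts multiplied by smooth compactly supported functions.
It is a bounded operator depending smoothly on $y$.
Therefore $A=sm$ is a smooth family of compact operators on the Hilbert space $L^2(U)\ot\Lambda$.
If $L^2(U_a)$ and $L^2(U'_a)$ are given the parity of $\zeta_a$, then $s$ and $m$ are even.

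Let $g(z)$ be holomorphic near the spectrum of $A$ and smooth in $y$. Write $g=g(0)+zg_1$ and $g_1=g_1(0)+zg_2$.
The operator $g_1(A)s=g_1(0)s+s\,m\,g_2(A)\,s$ belongs to $\mathcal S$, so we can define
\[ g(k)=g(0)+\rho(g_1(A)s)\ \in\ \cA_Y\oplus B. \]
This element is even. The product formula for $\rho$ shows that $g\mapsto g(k)$ is a homomorphism of $C^\infty(Y)$-algebras sending $z$ to $k$.

Choose a closed disc $D$ around $1$, with $0\notin D$, whose boundary misses the spectrum of $A(y)$ for all $y$.
Let $1_D$ be its characteristic function and put $e=1_D(k)$.
This is an idempotent in $B$ commuting with $k$.
The function $(1-1_D)/(1-z)$ provides the inverse of $1-k$ on the image of $1-e$.
The Riesz projector $1_D(A)$ is a smooth family of projectors of finite rank. Using a smooth frame of its image, we see that
\[ e=\rho\big(s\,m\,(z^{-2}1_D)(A)\,s\big) \]
is a finite sum $\sum\xi_j\xi'_j$.

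It remains to show that $b:=\delta e$ is zero.
Let $\chi(z)$ be the characteristic polynomial of $A$ on the image of $1_D(A)$. Its coefficients are smooth in $y$ and its roots lie in the interior of $D$.
So $e\chi(k)=0$ and $1-e=\chi(k)g(k)$, where $g=(1-1_D)/\chi$.
Since $\delta k=0$, the element $b$ commutes with $k$, and hence with $\chi(k)$. Thus
\[ eb(1-e)=e\chi(k)\,b\,g(k)=0, \]
and likewise $(1-e)be=0$. Differentiating $e^2=e$ gives $b=be+eb$, so $ebe=0$ and $(1-e)b(1-e)=0$. Hence $b=0$.
\end{proof}

\begin{Prop}\label{prop: finite}
The curved module $V$ has a resolution $a:F\to V$. The map $F\ot V'\to B$ induced by $a$ is a quasi-isomorphism.
\end{Prop}
\begin{proof}
We first work locally. By Lemmas \ref{lem: k} and \ref{lem: Riesz}, $(1-e)V$ and $(1-e)B$ are acyclic, because $1-k$ acts on their cohomology both bijectively and by zero.
The module $eV$ is a retract of a free $\cA_Y$-module of finite rank, so it is locally free.
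By Lemma~\ref{lem: gauge} it is locally a matrix factorization, and $eV\to V$ is a local resolution.
Lemma~\ref{lem: glue} now gives $a$.

Locally $a$ factors, up to homotopy, through a homotopy equivalence $F\to eV$.
The product $eV\ot V'\to eB$ is an isomorphism, with inverse $b\mapsto\sum e\xi_j\ot\xi_j'b$.
Finally $eB\to B$ is a quasi-isomorphism.
\end{proof}

\subsection{The trace formula for a projection}
\begin{Prop}\label{prop: proj}
In the situation of \S~\ref{sub: finite}, every closed endomorphism $\phi$ of $E$ satisfies
\[ \tau(\RR p_*\phi)=\int_{Ip}T_X^\circ\wedge\tau(\phi)\quad\text{in }H_\Psi(IY,v). \]
\end{Prop}
\begin{proof}
Write $\psi=\RR p_*\phi$, so that $a\psi\simeq\phi a$.
By Proposition~\ref{prop: finite} and Lemma~\ref{lem: soft} there is a cocycle $\kappa\in\Gamma_\Psi(F\ot V')$ whose image $a\kappa$ in $\Gamma_\Psi(B)$ is cohomologous to $k$.
Let $\iota_F\in\Gamma_\Psi(F\ot F^\vee)$ be the image of $\kappa$ under the transpose $V'\to F^\vee$ of $a$.
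As morphisms $F\to V$ we have
\[ a\,\iota_F=(a\kappa)\,a\simeq k\,a\simeq a, \]
by Lemma~\ref{lem: k}. Since $a$ is a weak equivalence, $\iota_F$ is a unit of $F$.

We will show that
\begin{equation}\label{eqn: untwisted}
\tau^0(\psi)=\int_{IX\ti Y\to Y}T_X^\circ\wedge\tau^0(\sigma\,q^*\phi),
\end{equation}
where $q$ and $\sigma$ refer to $X$ only.
The proof uses only the following relations: $a\psi\simeq\phi a$, $a\kappa\simeq k=c(u)$, and the fact that $\iota_F$ and $\eps(u)$ are units.
These relations survive pullback along $IY\to Y$, and after this pullback $a$ commutes with the canonical automorphism $\sigma_Y$.
So \eqref{eqn: untwisted} applies over $IY$ to $\sigma_Y\psi$ and $\sigma_Y\phi$.
Since $I(X\ti Y)=IX\ti IY$, this gives the proposition.

Choose a connection on $E$, with operator $R$, and let $R_Y$ be the operator of its part along $Y$. That part is also a connection on $V$.
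By Lemma~\ref{lem: nat} applied to $a$,
\[ \tr(\psi\,e^{-R_F}\iota_F)=\Tr(a\psi\,e^{-R_F}\kappa)\simeq\Tr(\phi\,e^{-R_Y}a\kappa)\simeq\Tr(\phi\,e^{-R_Y}k). \]
Put $h=\tr(\phi\,e^{-R_Y}\Delta^*u)$. It is a $(\delta-dv)$-closed section of $\Om_Y\ot H$ over $X\ti Y$, with support in $\Psi_p$. By \eqref{eqn: T},
\[ \Tr(\phi\,e^{-R_Y}k)=\int_p(\Delta^*c)(h)\simeq\int_p\Theta(T_X^\circ)(h)=\int_{IX\ti Y\to Y}T_X^\circ\wedge J(q^*h). \]
It remains to identify $J(q^*h)$.

Regard $u$ as a closed morphism $p_2^*E\to K\ot p_1^*E$, and use connections along the last two factors of $X\ti X\ti Y$.
The operator of the source is $R$. The operator of the target is the sum of the commuting operators $R_2$ on $K$ and $R_Y$ on $p_1^*E$.
Lemma~\ref{lem: nat} gives
\begin{equation}\label{eqn: key} e^{-R_2}e^{-R_Y}u\simeq u\,e^{-R}. \end{equation}
The complex $\Om_{X\ti Y}\ot K\ot G$ is quasi-isomorphic to the corresponding $\sHom$ complex, and it is acyclic outside $\Delta(\Supp E)$.
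By Lemma~\ref{lem: soft}, \eqref{eqn: key} therefore holds among its sections with support in $\Psi_{pp_2}$.

Since $u$ is a global section, its pullback by $\Delta q$ is invariant under $(\sigma,1)$.
This automorphism acts by $\sigma_1$ on $K$, by $\sigma$ on $p_1^*E$, and trivially on $p_2^*E^\vee$.
Hence $\eps\sigma_1^{-1}(\Delta q)^*u=\sigma\,q^*\iota$. Together with \eqref{eqn: key} this gives
\[ J(q^*h)\simeq\tr\big(\sigma\,q^*(\phi\,\iota\,e^{-R})\big)\simeq\tr\big(\sigma\,q^*(\phi\,e^{-R}\iota)\big). \]
The last step holds by Lemma~\ref{lem: soft}, because $\iota e^{-R}$ and $e^{-R}\iota$ both represent the morphism $e^{-R}$. This proves \eqref{eqn: untwisted}.
\end{proof}

\subsection{Proof of Theorem \ref{thm: GRR}}
Let $i:X\to X\ti Y$ be the graph of $f$. It is a finite immersion with normal bundle $f^*T_Y$.
Let $r:X\ti Y\to X$ be the projection and put $W=p^*v-r^*f^*v$, so that $W\circ i=0$.
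Then $E'=K_i\ot r^*E$ is a resolution of $i_*E$, and its support lies in $i(\Supp E)$.
The map $p_*E'\to f_*E$ is a weak equivalence that intertwines $1\ot\phi$ and $\phi$.
By Proposition~\ref{prop: finite}, $\RR f_*E=\RR p_*E'$ is perfect.

Choose a unit of $E$ supported in some $C\in\Psi_f$, and a neighborhood $C'\in\Psi_p$ of $i(C)$.
Apply Proposition~\ref{prop: imm} to the family of closed sets contained in $\mathrm{int}(C')\cup r^{-1}(X\setminus C)$.
Members of this family meet $r^{-1}(C)$ inside $C'$. By multiplicativity we obtain
\[ \tau(1\ot\phi)=\int_{Ii}\tau(\phi)\wedge(If)^*\Td(Y)^{-1} \]
with supports in $\Psi_p$. Proposition~\ref{prop: proj} and the projection formula now give
\begin{equation}\label{eqn: GRR T} \tau(\RR f_*\phi)\wedge\Td(Y)=\int_{If}\tau(\phi)\wedge T_X^\circ . \end{equation}
The form $T_X^\circ$ is the same for all $f$, $v$, $E$ and $\phi$.
Take $f=\mathrm{id}_X$, $v=0$, $E=\cO_X$ and $\phi=1$. Then \eqref{eqn: GRR T} says that $T_X^\circ$ is cohomologous to $\Td(X)$.
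Substituting this into \eqref{eqn: GRR T} proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm: main}}
Let $\alpha$ and $\beta$ be closed endomorphisms of $P$ and $Q$.
The perfect factorization $Q\ot P^\vee$ has potential zero and compact support, and $\Gamma(Q\ot P^\vee)\to\Hom(P,Q)$ is a quasi-isomorphism.
Under it, $\beta\ot\alpha^\vee$ corresponds to the operator
\[ m_{\alpha,\beta}:\gamma\mapsto(-1)^{|\alpha||\gamma|}\beta\circ\gamma\circ\alpha. \]
On a point, a perfect factorization of zero is a complex with finite dimensional cohomology, and $\tau$ is the supertrace on that cohomology.
Theorem~\ref{thm: GRR} for $Y=\mathrm{pt}$ and the multiplicativity of $\tau$ therefore give the following.

\begin{Cor}[Cardy formula]\label{cor: Cardy}
If $\Supp P\cap\Supp Q$ is compact, then $H^*\Hom(P,Q)$ is finite dimensional and
\[ \str\big(m_{\alpha,\beta}\,\big|\,H^*\Hom(P,Q)\big)=\int_{IX}\tau(\beta)\wedge\tau(\alpha^\vee)\wedge\Td(X). \]
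\end{Cor}
Theorem~\ref{thm: main} is the case $\alpha=1_P$, $\beta=1_Q$. \qed

\section{Singular spaces}
In this section $X$ is an orbispace, and all maps respect the potentials, which we often omit from the notation.
We use four classical results.
\begin{enumerate}
\item On a complex manifold, $\cA$ is flat over $\cO$ \cite{Mal}.
\item Higher direct images of coherent sheaves under proper maps are coherent \cite{Gra}. For orbispaces one applies this to the coarse space of the source, locally on the target.
\item A reduced complex space has a proper bimeromorphic desingularization that is an isomorphism over the regular locus and is functorial for local isomorphisms \cite{Wlo}.
By functoriality the same holds for orbispaces.
\item Smooth forms on a reduced complex space, that is, forms on the regular locus that extend smoothly to local embeddings, can be pulled back by holomorphic maps \cite{BH}.
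\end{enumerate}
Forms and currents on an orbispace are by definition those on its reduction.
By (4), $H^{BM}(IX,w)$ is covariant for proper maps. For smooth $X$, integration identifies it with $H(IX,w)$.

\subsection{Coherent factorizations}\label{sub: G}
A coherent factorization is a graded coherent $\cO_X$-module with an odd endomorphism whose square is $w$. These form an abelian category.
A $\ZZ$-indexed filtration is \emph{locally finite} if, near each point, it goes from zero to the whole object in finitely many steps.
Let $G(X,w)$ be the abelian group generated by the isomorphism classes of coherent factorizations, with the relations
\[ [Q\oplus Q']=[Q]+[Q'],\qquad [Q]=[\gr Q] \]
for all locally finite filtrations by coherent subfactorizations.
It is a quotient of the usual Grothendieck group, so Theorem~\ref{thm: sing} also defines $\rr_X$ on the latter.
We need two properties of this group.

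First, let $C$ be a bounded complex of factorizations with a locally finite filtration such that $\gr C$ has coherent cohomology. Then
\begin{equation}\label{eqn: ss} \sum(-1)^j[H^jC]=\sum(-1)^j[H^j\gr C]. \end{equation}
Indeed, in the spectral sequence we have
\[ [E_1^j]=[E^j_\infty]+\Big[\bigoplus_r\operatorname{im}d_r^j\Big]+\Big[\bigoplus_r\operatorname{im}d_r^{j-1}\Big], \]
where $j$ is the total degree and the sums are locally finite.
In particular $f_![Q]=\sum(-1)^j[R^jf_*Q]$ is well defined for proper $f$. It is functorial by the Leray spectral sequence.

Second, let $Z\subset X$ be a closed subspace with ideal $\mathcal I$.
The group built in the same way from factorizations that vanish outside $Z$ is isomorphic to $G(Z)$, by $Q\mapsto[\gr_{\mathcal I}Q]$.
This map is well defined because two locally finite filtrations of one object induce isomorphic bigraded objects.
In particular $G(X_{\rm red})=G(X)$. Also \eqref{eqn: ss} holds in $G(Z)$ if $\gr C$ is exact outside $Z$.

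\begin{lemma}\label{lem: coh}
Let $M$ be an orbifold. For every coherent factorization $Q$ on $M$, the curved module $\cA\ot_\cO Q$ has a resolution.
The resulting map $\rr_M(Q)=\ch(Q)\wedge\Td(M)$ is a homomorphism on $G(M)$.
It commutes with direct images under proper maps of orbifolds.
\end{lemma}
\begin{proof}
Locally every coherent factorization is a quotient of a matrix factorization.
By the syzygy theorem there is locally an exact sequence $0\to P_n\to\dots\to P_0\to Q\to0$ in which the $P_j$ are matrix factorizations.
It stays exact after tensoring with $\cA$. By the leading term argument, the totalization of $P_\bullet$ is a local resolution of $\cA\ot Q$, and Lemma~\ref{lem: glue} applies.
The same sequence shows that $(\cA\ot Q,\db)$ is a soft resolution of the sheaf $Q$.

Given a locally finite decreasing filtration $F^\bullet$ of $Q$, form its Rees factorization on $M\ti\PP^1$.
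This is the pullback of $Q$ away from $\infty$. Near $\infty$ it is generated by the $s^{-j}F^j$, where $s$ is a coordinate vanishing at $\infty$.
It is coherent and flat over $\PP^1$, with fibers $Q$ at $0$ and $\gr Q$ at $\infty$.
By flatness, the local sequences $P_\bullet$ restrict to exact sequences on the fibers, so its resolution restricts to resolutions.
Lemma~\ref{lem: P1} gives $\ch(Q)=\ch(\gr Q)$. Additivity on direct sums is clear.

Next let $a:F'\to F$ be a closed even morphism of perfect factorizations.
Multiply $a$ by a section of $\cO_{\PP^1}(1)$ that vanishes at $\infty$, and apply Lemma~\ref{lem: P1} to the cone.
This gives $\ch(\mathrm{cone}\,a)=\ch(F)-\ch(F')$.
Consequently, if curved modules $N'\subset N$ have resolutions, then so does $N/N'$, and $\ch$ is additive.

Now let $f:M\to M'$ be proper. The curved module $f_*(\cA\ot Q)$ is the totalization of a bounded complex $C$ of factorizations of $\cO_{M'}$-modules, with cohomology $R^jf_*Q$.
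The canonical truncations of $C$ induce a finite filtration of $\cA_{M'}\ot_\cO C$.
By flatness its quotients map by weak equivalences to the $\cA_{M'}\ot R^jf_*Q[-j]$.
The same filtration shows that $C\to\cA_{M'}\ot_\cO C$ is a quasi-isomorphism after tensoring with the dual of any local matrix factorization.
Hence its left inverse, the multiplication map $\cA_{M'}\ot_\cO C\to f_*(\cA\ot Q)$, is a weak equivalence.
Therefore $\ch(\RR f_*Q)=\ch(f_![Q])$, and Theorem~\ref{thm: GRR} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm: sing}}
We write $f_*$ for the pushforward on $H^{BM}$ and suppress pushforwards by closed embeddings. We prove the following two statements by induction on $\dim X$.
\begin{enumerate}
\item[(a)] $G(X)$ is generated by the images of $f_!$, where $f:M\to X$ runs over proper maps from orbifolds with $\dim M\le\dim X$.
\item[(b)] There is a homomorphism $\rr_X$ such that $\rr_Xf_!=f_*\rr_M$ for every proper map $f:M\to X$ from an orbifold.
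\end{enumerate}
Together they give existence, uniqueness and compatibility with proper direct images.

We may assume that $X$ is reduced. If $X$ is smooth, in particular if $\dim X=0$, both statements follow from Lemma~\ref{lem: coh}.
Otherwise let $Z$ be the singular locus, $\pi:\tilde X\to X$ a desingularization, and $\tilde Z=\pi^{-1}Z$. Both $Z$ and $\tilde Z$ have smaller dimension than $X$.

Given $Q$, choose a morphism of coherent factorizations $a:\pi^*Q\to\tilde Q$ that is an isomorphism outside $\tilde Z$; the identity is one such choice.
Let $d(Q,\tilde Q)\in G(Z)$ be the alternating sum of the cohomology objects of the cone of $Q\to R\pi_*\tilde Q$, formed as a bounded complex of factorizations.
Then
\[ [Q]=\pi_![\tilde Q]-d(Q,\tilde Q)\quad\text{in }G(X), \]
which proves (a). Define
\[ \rr_X(Q)=\pi_*\rr_{\tilde X}(\tilde Q)-\rr_Z\big(d(Q,\tilde Q)\big). \]

This does not depend on $a$. To see it, put $x=[\operatorname{coker}a]-[\ker a]\in G(\tilde Z)$.
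Passing from $\pi^*Q$ to $\tilde Q$ adds $\pi_*\rr_{\tilde X}(x)-\rr_Z(\pi_!x)$ to the right-hand side.
By (a) for $\tilde Z$ we may suppose that $x$ is a direct image from an orbifold.
The two terms then cancel, by Lemma~\ref{lem: coh} and (b) for $Z$.

Given a locally finite filtration of $Q$, filter $\pi^*Q$ by the images of the pullbacks.
Then $\pi^*\gr Q\to\gr\pi^*Q$ is an admissible choice of $a$ for $\gr Q$.
Lemma~\ref{lem: coh} and \eqref{eqn: ss} give $\rr_X(Q)=\rr_X(\gr Q)$, so $\rr_X$ is a homomorphism on $G(X)$.
For $Q$ on $Z$ we may take $\tilde Q=0$, and for $Q=\pi_*\tilde Q$ we may take $a$ to be the counit. These two choices show that
\begin{equation}\label{eqn: two} \rr_X|_{G(Z)}=\rr_Z,\qquad \rr_X\,\pi_!=\pi_*\rr_{\tilde X}. \end{equation}

We now prove (b) for $f:M\to X$ by a second induction, on $\dim M$.
On the union of the components of $M$ that map into $Z$, it follows from \eqref{eqn: two} and (b) for $Z$.
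So assume that $S=f^{-1}Z$ is nowhere dense.
Desingularize the closure of $M\setminus S$ in $M\ti_X\tilde X$.
This gives a proper map of orbifolds $g:\tilde M\to M$, which is an isomorphism over $M\setminus S$, such that $fg$ factors through $\pi$.

For every coherent factorization $Q'$ on $M$, the class $[Q']-g_![g^*Q']$ comes from $G(S)$.
On the image of $g_!$, the identity $\rr_Xf_!=f_*\rr_M$ follows from \eqref{eqn: two} and Lemma~\ref{lem: coh}.
Statement (a) was proved without using (b), so it holds for $S$.
Thus $G(S)$ is generated by direct images from orbifolds of dimension less than $\dim M$.
On these, the identity follows from the second induction and Lemma~\ref{lem: coh}. This proves (b).

Finally let $P$ be a matrix factorization on $X$ that is locally contractible outside a compact set.
Lemmas~\ref{lem: soft} and \ref{lem: nat} and Definition~\ref{def: ch} apply verbatim to vector bundles on $X$.
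They give a class $\ch(P^\vee)$ with compact support, compatible with proper pullback.
The complex $Q\ot P^\vee$ has coherent cohomology sheaves with compact support, and $\chi(P,Q)$ is by definition the Euler characteristic of its hypercohomology.
On an orbifold this agrees with \eqref{eqn: main}, since $\cA\ot Q$ is a soft resolution of $Q$.

A locally finite filtration is finite near $\Supp P$. So both sides of \eqref{eqn: sing} are homomorphisms on $G(X)$.
By (a) it suffices to compare them on $f_![Q']$, with $f:M\to X$ proper and $M$ an orbifold.
The projection formula, Theorem~\ref{thm: main} and (b) give
\[ \chi(P,f_![Q'])=\chi(f^*P,Q')=\langle\rr_M(Q'),f^*\ch(P^\vee)\rangle=\langle\rr_X(f_![Q']),\ch(P^\vee)\rangle. \]
This completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{BDLT} E. M. Babalic, D. Doryn, C. I. Lazaroiu, M. Tavakol, \emph{Differential models for B-type open-closed topological Landau-Ginzburg theories}, arXiv:1610.09103.
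\bibitem{BFM} P. Baum, W. Fulton, R. MacPherson, \emph{Riemann-Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975).
\bibitem{BSW} J.-M. Bismut, S. Shen, Z. Wei, \emph{Coherent sheaves, superconnections, and RRG}, arXiv:2102.08129.
\bibitem{Block} J. Block, \emph{Duality and equivalence of module categories in noncommutative geometry}, CRM Proc. Lecture Notes 50 (2010).
\bibitem{BH} T. Bloom, M. Herrera, \emph{De Rham cohomology of an analytic space}, Invent. Math. 7 (1969).
\bibitem{Cal} A. C\u{a}ld\u{a}raru, \emph{The Mukai pairing II: the Hochschild-Kostant-Rosenberg isomorphism}, Adv. Math. 194 (2005).
\bibitem{CKS} D. Choa, B. Kim, B. Sreedhar, \emph{Riemann-Roch for stacky matrix factorizations}, arXiv:2202.04418.
\bibitem{CS} D. Clausen, P. Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.
\bibitem{DK} S. Donaldson, P. Kronheimer, \emph{The geometry of four-manifolds}, Oxford University Press, 1990.
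\bibitem{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem{FG} W. Fulton, H. Gillet, \emph{Riemann-Roch for general algebraic varieties}, Bull. Soc. Math. France 111 (1983).
\bibitem{Gra} H. Grauert, \emph{Ein Theorem der analytischen Garbentheorie und die Modulr\"aume komplexer Strukturen}, Publ. Math. IH\'ES 5 (1960).
\bibitem{Gri} J. Grivaux, \emph{On a conjecture of Kashiwara relating Chern and Euler classes of $\cO$-modules}, J. Differential Geom. 90 (2012).
\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Deformation quantization modules}, Ast\'erisque 345 (2012).
\bibitem{Kaw} T. Kawasaki, \emph{The Riemann-Roch theorem for complex V-manifolds}, Osaka J. Math. 16 (1979).
\bibitem{Kim} B. Kim, \emph{Hirzebruch-Riemann-Roch for global matrix factorizations}, arXiv:2106.00435.
\bibitem{KP} B. Kim, A. Polishchuk, \emph{Atiyah class and Chern character for global matrix factorisations}, J. Inst. Math. Jussieu 21 (2022).
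\bibitem{KK} H. Kim, T. Kim, \emph{Canonical pairing and Hirzebruch-Riemann-Roch formula for matrix factorizations}, arXiv:2304.11675.
\bibitem{Levy} R. Levy, \emph{The Riemann-Roch theorem for complex spaces}, Acta Math. 158 (1987).
\bibitem{MTTW} Q. Ma, X. Tang, H.-H. Tseng, Z. Wei, \emph{Superconnections and Bott-Chern valued Riemann-Roch-Grothendieck for complex orbifolds, I}, arXiv:2505.13912.
\bibitem{Mal} B. Malgrange, \emph{Ideals of differentiable functions}, Oxford University Press, 1966.
\bibitem{Mar} N. Markarian, \emph{The Atiyah class, Hochschild cohomology and the Riemann-Roch theorem}, J. London Math. Soc. 79 (2009).
\bibitem{OTT} N. O'Brian, D. Toledo, Y. L. Tong, \emph{A Grothendieck-Riemann-Roch formula for maps of complex manifolds}, Math. Ann. 271 (1985).
\bibitem{PV} A. Polishchuk, A. Vaintrob, \emph{Chern characters and Hirzebruch-Riemann-Roch formula for matrix factorizations}, Duke Math. J. 161 (2012).
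\bibitem{Sh1} M. Shoemaker, \emph{A topological Chern character for matrix factorizations}, arXiv:2607.21788.
\bibitem{Sh2} M. Shoemaker, \emph{A localized Chern character for matrix factorizations and Hirzebruch-Riemann-Roch}, arXiv:2612.50548.
\bibitem{TV} B. To\"en, M. Vaqui\'e, \emph{Alg\'ebrisation des vari\'et\'es analytiques complexes et cat\'egories d\'eriv\'ees}, Math. Ann. 342 (2008).
\bibitem{TT} D. Toledo, Y. L. Tong, \emph{A parametrix for $\db$ and Riemann-Roch in \v{C}ech theory}, Topology 15 (1976).
\bibitem{Wlo} J. W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of the G\"okova Geometry-Topology Conference 2008.
\end{thebibliography}

\end{document}
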